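\documentclass{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Lma}{Lemma}[section]
\newtheorem{Prp}[Lma]{Proposition}
\newtheorem{Thm}[Lma]{Theorem}
\newtheorem{Cor}[Lma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lma]{Definition}

\newcommand{\HA}{\mathrm{HA}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CT}{\mathrm{CT}_0}
\newcommand{\IZF}{\mathrm{IZF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lft}{\mathsf{l}}
\newcommand{\rgt}{\mathsf{r}}
\newcommand{\val}[1]{[\![#1]\!]}

\title{Characterising partial truth over intuitionistic arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which classes of formulae, specified by their logical shape, have partial satisfaction predicates in Heyting arithmetic ($\HA$). They are the classes on which an explicit syntactic rank is bounded. They are also the classes whose induction schema follows from theorems of $\HA$ of bounded logical depth. For classes given by a finite tree grammar the criterion is decidable. This answers a question of Granberg Olsson and Leigh (2021). In particular, the formulae generated from quantifier-free ones by $\lor$ and $\forall$, although classically $\Pi_1$, have no truth predicate in $\HA$, and no finite fragment of $\HA$ proves induction for them. The negative results come from a translation of Kripke models into models of $\HA$ which respects bounded bisimulation and is based on Church's thesis and the recursion theorem.
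\end{abstract}

\section{Introduction}

A \emph{satisfaction predicate} for a class $\Gamma$ of arithmetical formulae is an arithmetical formula $S$ for which
\begin{align}\label{eq:sat}
  S(\ulcorner\varphi\urcorner,\langle\vec x\rangle)\leftrightarrow\varphi(\vec x)
\end{align}
is provable whenever $\varphi(\vec x)\in\Gamma$. If \eqref{eq:sat} is only required for the sentences in $\Gamma$, we speak of a \emph{truth predicate}. Peano arithmetic ($\PA$) has such predicates for each level of the arithmetical hierarchy, and by Tarski's theorem none for their union. Unbounded alternation of quantifiers is thus the only classical obstacle to defining truth. Heyting arithmetic ($\HA$) has no prenex normal form theorem, so this analysis does not apply to it.

Several replacements for the arithmetical hierarchy have been studied. In 1981 Leivant \cite{Leivant} measured formulae by the nesting of implications in antecedents. In 2000 Burr \cite{Burr} introduced classes whose induction schemata match the classical fragments in strength, and in 2004 Akama, Berardi, Hayashi and Kohlenbach \cite{ABHK} classified formulae by their classical prenex forms. Further hierarchies are due to Fleischmann \cite{Fleischmann} and to Brock-Nannestad and Ilik \cite{BNI}.

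In 2021 Granberg Olsson and Leigh \cite{GL} constructed satisfaction predicates for a hierarchy of almost negative formulae. They used these to reprove Arai's theorem \cite{Arai} that strictly positive fixpoints are conservative over $\HA$ (see also \cite{GO}). They then asked whether classes involving $\lor$ and $\exists$ have satisfaction predicates \cite[\S6]{GL}. They observed that certain combinations of closure properties are impossible, since they are impossible over $\PA$. Such an argument says nothing about a class of bounded classical complexity.

We answer the question for all \emph{structural} classes, those for which membership is unaffected by changing variables and quantifier-free parts. We assign a rank to each formula by counting certain patterns along the branches of its syntax tree. Theorem \ref{thm:main} states that for a structural class $\Gamma$ the following are equivalent:
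\begin{itemize}
\item $\Gamma$ has a satisfaction predicate, or just a truth predicate, in $\HA$;
\item induction for $\Gamma$ follows from theorems of $\HA$ of bounded logical depth;
\item the rank is bounded on $\Gamma$.
\end{itemize}
The obstacles which the rank detects include the alternation of $\forall$ with $\lor$, even when each quantifier is doubly negated. They are not a matter of proof-theoretic strength: no further structural class has an arithmetical satisfaction predicate in the set theory $\IZF$.

Diagonalisation within $\Gamma$ cannot prove the negative results, since the classes concerned may have satisfaction predicates in $\PA$. We instead construct models of $\HA$ which agree on all formulae of a given depth and disagree on a member of $\Gamma$. The main tool is the statement that a given r.e.\ set differs from some r.e.\ set. Each instance is true, but by the recursion theorem no witness can be computed uniformly. Under Church's thesis, statements of this kind can serve as falsum at the worlds of a Kripke model. A single $\Sigma_1$-formula then behaves like the atoms of the model, while arithmetical formulae of bounded depth cannot tell sufficiently bisimilar worlds apart.

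The construction has several sources. Smory\'nski's proof of de Jongh's theorem \cite{Smorynski} represents finite Kripke models by $\Sigma_1$-sentences. Here infinite models are needed, since the double negation shift has to fail. Realizability has been combined with Kripke or Beth semantics by de Jongh, by van Oosten \cite{vanOosten} and recently by Nakata \cite{Nakata}. We use a local form of Friedman's translation \cite{Friedman}, through a nucleus of the kind associated with subframes \cite{BG}. Our $\Sigma_1$-formula is a relative of Kripke's flexible predicates \cite{Kripke}. The frames of section \ref{sec:hard} are variants of the Rieger--Nishimura ladder, and bounded bisimulation is used as in \cite{Visser}.

\subsection{Outline}

Section \ref{sec:prel} defines shapes and the rank. Section \ref{sec:upper} constructs satisfaction predicates for bounded rank. Section \ref{sec:transfer} turns Kripke models into models of arithmetic, and section \ref{sec:hard} supplies the Kripke models we need. Section \ref{sec:lower} finds the corresponding formulae in an arbitrary structural class of unbounded rank. The main theorem and its consequences are in section \ref{sec:conc}.

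\section{Preliminaries}\label{sec:prel}

We formulate $\HA$ with symbols for all primitive recursive functions and the logical symbols $\bot,\land,\lor,\to,\forall,\exists$. Negation is defined by $\neg\varphi=(\varphi\to\bot)$, and $\neg^a$ stands for $a$ negations. The letter $\delta$ always denotes a quantifier-free formula, and $\Sigma_1$ is the class of formulae $\exists x\,\delta$. Standard facts about $\HA$ and Kleene realizability can be found in \cite{Troelstra}.

The \emph{shape} of a formula is its syntax tree, with each maximal quantifier-free subformula replaced by a leaf $\bullet$ and the variables erased from the quantifiers. Its \emph{depth} is the height of this tree. A class is \emph{structural} if it contains all formulae having the same shape as one of its members.

Let $\HA_d$ be the theory, in intuitionistic predicate logic with equality, axiomatised by the universal closures of the theorems of $\HA$ of depth at most $d$. Every finite subtheory of $\HA$ is contained in some $\HA_d$. Already $\HA_0$ provides pairing and excluded middle for quantifier-free formulae. Unless another theory is named, \emph{equivalent} means provably equivalent in $\HA_0$.

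\begin{Lma}\label{lma:depth}
If every member of $\Gamma$ is equivalent to a formula of depth at most $d$, then $\Gamma$ has a satisfaction predicate in $\HA$, and some $\HA_{d'}$ proves induction for $\Gamma$.
\end{Lma}
\begin{proof}
Evaluation of terms is provably total in $\HA$. Unfolding Tarski's clauses $d$ times therefore gives a satisfaction predicate $S_d$ for depth at most $d$. Let $S(z,x)$ say that there is a least proof of an equivalence between the formula $z$ and a formula $z'$ of depth at most $d$ with the same free variables, and that $S_d(z',x)$. For $z=\ulcorner\varphi\urcorner$ with $\varphi\in\Gamma$, $\HA$ identifies this least proof and so proves \eqref{eq:sat}. The second claim holds because equivalent formulae have equivalent induction axioms.
\end{proof}

A disjunction is \emph{proper} if both disjuncts contain quantifiers. The \emph{Harrop} formulae are here generated from the quantifier-free ones by conjunction, universal quantification, implication with an arbitrary antecedent, and disjunction with a quantifier-free formula. Both notions depend only on the shape.

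To each branch of a shape, read from the root to a leaf, we assign a word. Its letters come from the following steps.
\begin{center}
\begin{tabular}{cl}
$\forall$, $\exists$ & through the respective quantifier;\\
$\lor$ & into either side of a proper disjunction;\\
$\rgt$ & from $\psi\to\vartheta$ to $\vartheta$, if $\psi$ contains a quantifier;\\
$\lft$ & from $\psi\to\vartheta$ to $\psi$, if $\psi$ contains a quantifier and $\vartheta$ is not Harrop;\\
$\neg$ & from $\psi\to\vartheta$ to $\psi$, if $\psi$ contains a quantifier and $\vartheta$ is Harrop.
\end{tabular}
\end{center}
Other steps contribute no letter.

\begin{Def}[Rank]
A quantifier letter is \emph{universal} if it is a $\forall$ preceded by an even number of letters from $\{\lft,\neg\}$, or an $\exists$ preceded by an odd number. Otherwise it is \emph{existential}. The \emph{alternation} of a word is the number of maximal runs of one kind in its subsequence of quantifier letters.

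A position in a word is \emph{shielded} if it is preceded by a $\neg$ with no $\forall$ strictly in between, and \emph{exposed} otherwise. A \emph{block} is a maximal run of consecutive letters from $\{\exists,\lor\}$; it is either wholly exposed or wholly shielded. The \emph{cost} of a word is the number of exposed blocks plus the number of exposed letters $\lft$.

The alternation and the cost of a formula are the respective maxima over its branches. Its \emph{rank} is their sum.
\end{Def}

Alternation is the classical measure of \cite{ABHK,FK}. To illustrate cost, let $\sigma$ range over $\Sigma_1$ and start from a quantifier-free formula. Iterating $\varphi\mapsto\neg\neg\forall x(\sigma\land\varphi)$ keeps the rank bounded. Iterating $\varphi\mapsto\neg\neg\forall x(\sigma\lor\varphi)$ keeps the alternation bounded, but not the cost. Negations of propositional combinations of $\Sigma_1$-formulae have cost $0$. Negations of their universal quantifications have unbounded cost.

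\section{Satisfaction predicates for bounded rank}\label{sec:upper}

\subsection{An exhaustive hierarchy}

The following hierarchy is similar to those in \cite{Burr,Fleischmann,BNI}.

\begin{Def}
$\cA_0$ is the class of quantifier-free formulae. $\cE_{n+1}$ is the closure of $\cA_n$ under $\land$, $\lor$ and $\exists$. $\cA_{n+1}$ is the closure of $\cE_{n+1}$ under $\land$, $\forall$ and implication with antecedents in $\cE_{n+1}$.
\end{Def}

Every formula of depth at most $n$ belongs to $\cA_n$.

\begin{Prp}\label{prp:hier}
Define shapes by $e_1=\exists\bullet$, $a_n=\forall(e_n\to e_n)$ and $e_{n+1}=\exists a_n$. For $n\geq1$, every formula in $\cE_n$ or $\cA_n$ is equivalent to one of shape $e_n$ or $a_n$, respectively. Each of these classes contains a satisfaction predicate for itself.
\end{Prp}
\begin{proof}
Every $\cE_{n+1}$-formula is equivalent to some $\exists z\,\chi$ with $\chi\in\cA_n$. Pairing handles $\land$ and $\exists$, and $\exists z\,\chi_0(z)\lor\exists z\,\chi_1(z)$ is equivalent to
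\[
  \exists i\,z\,\bigl((i=0\to\chi_0(z))\land(i\neq0\to\chi_1(z))\bigr).
\]
Every $\cA_{n+1}$-formula is equivalent to some $\forall z(\psi\to\vartheta)$ with $\psi,\vartheta\in\cE_{n+1}$. Here pairing handles $\forall$, and a new antecedent is conjoined to $\psi$. The conjunction of $\forall z(\psi_0\to\vartheta_0)$ and $\forall z(\psi_1\to\vartheta_1)$ is equivalent to
\[
  \forall i\,z\,\bigl((i=0\land\psi_0)\lor(i=1\land\psi_1)\to(i=0\land\vartheta_0)\lor(i=1\land\vartheta_1)\bigr).
\]
Induction on $n$ gives the normal forms, primitive recursively. Every leaf of $e_n$ or $a_n$ stands directly under $\exists$. Replace each of these finitely many $\Sigma_1$-subformulae by a universal $\Sigma_1$-formula, with index computed from $\ulcorner\varphi\urcorner$. The result is a satisfaction predicate of the same shape.
\end{proof}

\subsection{Reducing formulae of bounded rank}

Call a formula \emph{$m$-negative} if it is built by $\land$, $\to$ and $\forall$ from \emph{atoms} which are quantifier-free or of the form $\neg\neg\theta$ with $\theta\in\cA_m$.

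\begin{Lma}\label{lma:neg}
For all $m$ and $n$ there is $m'$ such that every $m$-negative formula with alternation at most $n$ outside its atoms is equivalent to a member of $\cA_{m'}$.
\end{Lma}
\begin{proof}
The atoms are equivalent to their double negations. By the negative translation we may therefore transform the formula classically, reading $\exists$ as $\neg\forall\neg$. It has a prenex form with at most $n+1$ groups of like quantifiers (see \cite{FK}), and pairing contracts each group to one quantifier. Write the matrix as a conjunction of negated conjunctions of atoms and negated atoms. It then lies in $\cA_{m+4}$, and each quantifier raises the index by at most two.
\end{proof}

\begin{Prp}\label{prp:upper}
For every $n$ there is $m$ such that all formulae of rank at most $n$ are equivalent to members of $\cA_m$.
\end{Prp}
\begin{proof}
We read membership in $\cA_m$ and $\cE_m$ up to equivalence. Let $\Gamma_c$ consist of the quantifier-free formulae and those of alternation at most $n$ and cost less than $c$. Then $\Gamma_0=\cA_0$. Assuming $\Gamma_c\subseteq\cA_m$, we find a level containing $\Gamma_{c+1}$.

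Let $\varphi\in\Gamma_{c+1}$. Call an occurrence of a subformula exposed or shielded according to the status of the position following the word that leads to it. Exposed occurrences have two properties.
\begin{enumerate}
\item If the step from $\psi\to\vartheta$ to $\psi$ has letter $\lft$, then $\psi\in\Gamma_c\subseteq\cA_m$, since this step has a cost.
\item An existential formula or proper disjunction $\chi$ belongs to $\cE_{m+1}$. Indeed, descend from $\chi$ through $\exists$, $\lor$, $\land$ and implications with quantifier-free antecedent, stopping at leaves of the shape. Each formula finally reached is quantifier-free, or its words begin with a letter outside $\{\exists,\lor\}$. In the latter case an exposed block has ended, so the formula is in $\Gamma_c$.
\end{enumerate}

For exposed $\chi$ we define $\chi^+\in\cA_{m+1}$ and an $(m+1)$-negative $\chi^-$ such that $\chi$ is equivalent to $\chi^+\land\chi^-$, and $\chi^+$ is provable if $\chi$ is Harrop. Simultaneously, for shielded $\chi$ we define an $(m+1)$-negative $\chi^\circ$ equivalent to $\neg\neg\chi$. In the exposed case, read a disjunction of $\delta$ and $\vartheta$ as $\neg\delta\to\vartheta$, and use the first applicable line of the following table.
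\[
\begin{array}{l|l|l}
\chi & \chi^+ & \chi^-\\\hline
\delta & \top & \delta\\
\text{existential, or a proper disjunction} & \chi & \top\\
\psi\land\vartheta & \psi^+\land\vartheta^+ & \psi^-\land\vartheta^-\\
\forall x\,\psi & \forall x\,\psi^+ & \forall x\,\psi^-\\
\delta\to\vartheta & \delta\to\vartheta^+ & \delta\to\vartheta^-\\
\psi\to\vartheta,\ \vartheta\text{ not Harrop} & \psi\to\vartheta^+ & \neg\neg\psi\to\vartheta^-\\
\psi\to\vartheta,\ \vartheta\text{ Harrop} & \top & \psi^\circ\to\vartheta^-
\end{array}
\]
In the shielded case let $\delta^\circ=\delta$, let $\circ$ commute with $\land$ and $\to$, and put
\begin{gather*}
  (\psi\lor\vartheta)^\circ=\neg(\neg\psi^\circ\land\neg\vartheta^\circ),\qquad
  (\exists x\,\psi)^\circ=\neg\forall x\,\neg\psi^\circ,\\
  (\forall x\,\psi)^\circ=\neg\neg\forall x\,\psi^+\land\forall x\,\psi^-.
\end{gather*}
In the last clause $\psi$ is exposed, and $\neg\neg\forall x\,\psi^+$ is an atom.

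The formulae belong to the stated classes by properties 1 and 2. The equivalences follow by induction, because $(m+1)$-negative formulae are equivalent to their double negations and $\neg\neg$ commutes with $\land$ and $\to$. The quantifiers of $\varphi^-$ outside its atoms come from $\varphi$, and retain their nesting and their classification as universal or existential. Lemma \ref{lma:neg} therefore places $\varphi^+\land\varphi^-$ in a level depending only on $m$ and $n$.
\end{proof}

\section{From Kripke models to arithmetic}\label{sec:transfer}

\subsection{A local falsum}

Let $W_c$ be the $c$th r.e.\ set, with $i\in W_c$ expressed by Kleene's $\Sigma_1$-formula. Equality of sets is extensional, and $\neq$ is its negation. Church's thesis $\CT$ is the schema stating that if $\forall x\exists y\,\varphi(x,y)$, then $\forall x\,\varphi(x,f(x))$ for some total recursive $f$.

\begin{Lma}\label{lma:e}
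There is a number $e$ such that $\HA+\CT\nvdash\exists c\,(W_c\neq W_e)$.
\end{Lma}
\begin{proof}
Otherwise, given $e$, search for a proof and compute a Kleene realizer from it. The formula $W_c\neq W_e$ is almost negative, so it is true if it is realizable. We obtain a total recursive $f$ with $W_{f(e)}\neq W_e$ for all $e$, contrary to the recursion theorem.
\end{proof}

Fix such an $e$ and write $X=W_e$. For coded finite sets $k$ define
\[
  Q(k)\quad\text{as}\quad\exists c\,(k\cup W_c\neq X).
\]
Thus $\HA+\CT\nvdash Q(\emptyset)$.

\begin{Lma}\label{lma:Q}
$\HA+\CT$ proves the following for all finite sets $k\subseteq k'$.
\begin{enumerate}
\item If some element of $X$ is not in $k$, then $Q(k)$.
\item If $k'\subseteq X$ implies $Q(k')$, then $Q(k)$.
\end{enumerate}
\end{Lma}
\begin{proof}
For the first claim take $W_c=\emptyset$. For the second, let $\delta(t)$ say that $t$ is the least stage by which all of $k'$ has been enumerated into $X$. The hypothesis gives $\forall t\exists c\,(\delta(t)\to k'\cup W_c\neq X)$. By $\CT$ a total recursive $f$ supplies these witnesses. Choose $c$ with
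\[
  W_c=k'\cup\{i\mid\exists t\,(\delta(t)\land i\in W_{f(t)})\}.
\]
Suppose $k\cup W_c=X$. Then $k'\subseteq X$, so $\delta(t)$ holds for exactly one $t$. Hence $X=k'\cup W_{f(t)}$, contradicting the choice of $f$.
\end{proof}

\subsection{The translation}

A \emph{scheme} is a formula built by $\land,\lor,\to,\forall$ from $\bot$ and atoms $P(\vec\tau)$, where $P$ is a predicate letter and $\vec\tau$ are arithmetical terms. We code numerical instances of atoms by numbers $\langle P,\vec n\rangle$. The arithmetical formula $A^*$ results from the scheme $A$ by replacing each $P(\vec\tau)$ with the $\Sigma_1$-formula $\langle P,\vec\tau\rangle\in X$.

Let $\HA[I]$ extend $\HA$ by a unary predicate $I$ and the axiom $\forall y(I(y)\lor\neg I(y))$. Induction and $\CT$ are \emph{never} extended to formulae containing $I$.

A \emph{model} is given by formulae which, provably in $\HA[I]$, define a preorder of worlds with a least element, the root, and a monotone map $V$ from worlds to finite sets which is empty at the root. It is \emph{arithmetical} if $I$ is not involved. We say that $u$ \emph{sees} $v$ if $u\leq v$. We write $u\models A$ for ordinary Kripke forcing with the numbers as constant domain, where $V(u)$ is the set of atoms true at $u$.

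The model \emph{decides} $A$ if, for the subformulae of $A$ of the forms shown, $\HA[I]$ proves for all worlds $u$ and all values of the variables that
\begin{align*}
  &u\models B\to C\quad\text{or}\quad\exists v\geq u\,(v\models B\text{ and }v\not\models C),\\
  &u\models\forall x\,B\quad\text{or}\quad\exists x\,(u\not\models B).
\end{align*}
Excluded middle then holds for the forcing of every subformula of $A$.

For each standard $k$ we define \emph{$k$-bisimilarity} between worlds of two models, which may coincide. Let $u\sim_0u'$ mean $V(u)=V(u')$. Let $u\sim_{k+1}u'$ mean that $V(u)=V(u')$ and every world seen by either one is $\sim_k$ to a world seen by the other. Clearly $\sim_{k+1}$ implies $\sim_k$.

Now fix a model and reason in $\HA[I]+\CT$. Call $u$ \emph{live} if $V(u)\subseteq X$, and write $Q(u)$ for $Q(V(u))$. The root is live. For a definable upward closed class $Y$ of live worlds put
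\[
  jY=\{u\text{ live}\mid\text{every live }v\geq u\text{ satisfies }v\in Y\text{ or }Q(v)\}.
\]
Directly from the definition, $j$ is monotone, $Y\subseteq jY$, $jjY=jY$ and $j(Y\cap Z)=jY\cap jZ$. That is, $j$ is a nucleus. We assign classes of live worlds to arithmetical formulae by
\begin{align*}
  \val{\varphi}&=j\{u\text{ live}\mid\varphi\}\qquad\text{for $\varphi$ atomic or $\bot$},\\
  \val{\varphi\land\psi}&=\val\varphi\cap\val\psi,\qquad
  \val{\varphi\lor\psi}=j(\val\varphi\cup\val\psi),\\
  \val{\forall x\,\varphi}&=\textstyle\bigcap_x\val\varphi,\qquad\quad\;
  \val{\exists x\,\varphi}=j\textstyle\bigcup_x\val\varphi,\\
  \val{\varphi\to\psi}&=\{u\text{ live}\mid\text{every }v\geq u\text{ in }\val\varphi\text{ is in }\val\psi\}.
\end{align*}
These clauses abbreviate a first-order translation. A formula is \emph{valid} if the root belongs to its value for all values of its variables. For a scheme $A$, let $|A|$ be the class of live $u$ with $u\models A$.

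\begin{Thm}[Transfer]\label{thm:transfer}
Each instance of the following is provable in $\HA[I]+\CT$.
\begin{enumerate}
\item Validity is preserved by intuitionistic predicate logic with equality. In an arithmetical model, every theorem of $\HA$ is valid.
\item If $\varphi$ has depth at most $d$ and $u\sim_{d+1}u'$ are live, then $u\in\val\varphi$ iff $u'\in\val\varphi$.
\item If the model decides $A$, then $\val{A^*}=j|A|$.
\end{enumerate}
\end{Thm}
\begin{proof}
The clauses are the Heyting operations on the classes fixed by a nucleus, and their soundness is a matter of intuitionistic logic alone \cite{FS}. Distinguishing cases on atomic formulae shows that $\val\delta=j\{u\text{ live}\mid\delta\}$ for every quantifier-free $\delta$. The equality axioms and the quantifier-free axioms of $\HA$ are therefore valid. In an arithmetical model, induction for $\varphi$ follows from induction for the formula $u\in\val{\varphi(x)}$, which does not contain $I$.

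Both liveness and $Q(u)$ depend only on $V(u)$. Hence $\val\delta$ is invariant under $\sim_1$. Each further clause adds at most one quantifier over the worlds seen by $u$, so the second claim follows by induction on depth.

The third claim is proved by induction on $A$. For an atom with code $i$ we have $\val{i\in X}=j\{u\text{ live}\mid i\in X\}$. If $v$ is live, then $i\in V(v)$ implies $i\in X$. Conversely $i\in X$ implies $i\in V(v)$ or $Q(v)$, by Lemma \ref{lma:Q}(1). This settles the atomic case. The cases $\bot$, $\land$ and $\lor$ hold for every nucleus.

Let $A$ be $B\to C$. Since $j|A|\cap j|B|\subseteq j|C|$, we have $j|A|\subseteq\val{A^*}$. Conversely, let $u\in\val{A^*}$ and let $v\geq u$ be live. Either $v\models A$, or some $v'\geq v$ forces $B$ and not $C$. In the second case, if $v'$ is live then $v'\in j|B|$, hence $v'\in j|C|$, and hence $Q(v')$. Lemma \ref{lma:Q}(2), applied to $V(v)\subseteq V(v')$, now gives $Q(v)$. Thus $u\in j|A|$.

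Let $A$ be $\forall x\,B$. The inclusion $j|A|\subseteq\bigcap_xj|B|$ holds by monotonicity. If $u\in\bigcap_xj|B|$ and $v\geq u$ is live, then either $v\models A$, or $v\not\models B$ for some $x$. The latter implies $Q(v)$.
\end{proof}

In particular, suppose the model decides the closed scheme $A$. If the root forces $A$, then $A^*$ is valid. If $A^*$ is valid, then the root forces $A$ or $Q(\emptyset)$ holds.

\section{Hard schemes}\label{sec:hard}

Call a world \emph{uniform} for $A$ if the forcing there of each subformula of $A$ is independent of the values of its variables.

\begin{Def}
A closed scheme $A$ is \emph{$d$-hard} if some arithmetical model $M$ decides $A$ and has a root $b$ and a world $g$ for which $\HA$ proves that
\[
  g\models A,\qquad b\not\models A,\qquad b\sim_dg,
\]
and that $b$ and $g$ are uniform for $A$.
\end{Def}

Note that $V(g)=V(b)=\emptyset$. We write $A^\tau$ for the result of adding the term $\tau$ as a first argument to every atom of $A$.

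\subsection{Powers}

Let $M,b,g$ witness that $A$ is $d$-hard, and let $J$ be a predicate for which $\HA[I]$ proves excluded middle. The worlds of $M^J$ are the coded finite partial functions $p$ from numbers to $M$ such that $p(y)\geq g$ whenever $p(y)$ is defined and $J(y)$ holds. Put $p\leq p'$ if $p'(y)$ is defined and $p(y)\leq p'(y)$ for every $y$ in the domain of $p$. The root is the empty function. The atom $P(y,\vec n)$ holds at $p$ if $p(y)$ is defined and forces $P(\vec n)$. The models $M^\top$ and $M^\bot$, with $J$ always true or always false, are arithmetical.

\begin{Lma}\label{lma:power}
The following hold in $\HA[I]$.
\begin{enumerate}
\item $M^J$ decides $A^y$, and its root forces $A^y$ iff $J(y)$.
\item Let $\tau(x)$ be $x$ or $\langle y,x\rangle$, and suppose $J(\tau(x))$ is independent of $x$. Then $M^J$ decides $\forall x\,A^{\tau(x)}$. This scheme holds everywhere if $J(\tau(0))$, and nowhere otherwise.
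\item The roots of $M^\top$ and $M^\bot$ are uniform for $\forall x\,A^x$.
\item The roots of $M^J$ and $M^\top$ are $d$-bisimilar.
\end{enumerate}
\end{Lma}
\begin{proof}
Let $\pi_y(p)=p(y)$ if this is defined. Otherwise let it be $g$ if $J(y)$, and $b$ if not. This map is monotone, and every world seen by $\pi_y(p)$ is the image of a world seen by $p$, obtained by changing one coordinate. Hence $p\models B^y$ iff $\pi_y(p)\models B$ for all subformulae $B$ of $A$, and counterexamples lift from $M$. This gives 1. For 2, if $J(\tau(0))$ holds then all the projections concerned lie above $g$. If not, any $x$ with $\tau(x)$ outside the domain of $p$ is a counterexample at $p$. Claim 3 follows from the uniformity of $g$ and $b$.

For 4 we show by induction on $k\leq d$ that if $p\in M^J$ and $p'\in M^\top$ have the same domain and are coordinatewise $\sim_k$, then $p\sim_kp'$. Their valuations agree. Suppose $k>0$ and one of them is extended. On old coordinates, answer using $\sim_k$ in $M$. A coordinate above $g$ then stays above $g$. On a new coordinate, answer with a $(k-1)$-bisimilar world above $g$, which exists because $b\sim_dg$. The answer is a world of the required model whatever $J$ is. Collecting these finitely many choices into a coded function uses only induction without $I$.
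\end{proof}

\subsection{Ladders}

A \emph{basic} scheme is $P$, $\neg P$ or $\neg\neg P$ for a nullary letter $P$. A \emph{split} scheme is a nullary letter, or a disjunction of two basic schemes with distinct letters. We use $\alpha,\beta,\beta'$ for basic schemes and $\upsilon$ for split schemes. A \emph{rung} is an operation
\[
  A\mapsto(\alpha\to\beta\lor A)\qquad\text{or}\qquad A\mapsto(A\to\upsilon),
\]
called a right or left rung, respectively. The letters it introduces are distinct and fresh.

For an upward closed set $Z$ of worlds, let $\neg Z$ be the set of worlds which see no member of $Z$. Any basic scheme can be made to hold exactly on $\neg Z$: interpret its letter by $Z$ if the scheme is $\neg P$, and by $\neg Z$ otherwise.

\begin{Lma}\label{lma:ladder}\leavevmode
\begin{enumerate}
\item Applying $n\geq1$ rungs to a basic scheme gives an $(n-1)$-hard scheme.
\item If $A$ is $d$-hard and $a\geq1$, then applying a rung to $\neg^a\forall x\,A^x$ gives a $(d+1)$-hard scheme.
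\end{enumerate}
\end{Lma}
\begin{proof}
We use one construction for both parts, with $n=1$ in the second. Let $A_1$ be the initial scheme and $A_{i+1}$ the result of applying the $i$th rung to $A_i$. In part 1 let $M_0$ and $M_1$ be one-world models. In part 2 take a model $M$ witnessing the hardness of $A$. Let $M_1$ be whichever of $M^\top$ and $M^\bot$ forces $A_1$ everywhere, and let $M_0$ be the other, which forces it nowhere.

\emph{The model.} Take disjoint copies of $M_0$ and $M_1$, and further copies $Z_i,Z_i'$ of $M_1$ for $1\leq i\leq n+1$. Add the following \emph{new} worlds: a root $b$, and for $1\leq i\leq n+1$ a pair $w_i^0,w_i^1$, called level $i$. Besides itself, $w_i^\epsilon$ sees exactly
\begin{itemize}
\item the copies $Z_k$ and $Z'_k$ for $k\leq i$;
\item if $i=1$, the copy $M_\epsilon$;
\item if $i>1$, both $M_0$ and $M_1$, the world $w_{i-1}^\epsilon$, and all levels $k\leq i-2$.
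\end{itemize}
This relation is transitive. The copies keep their atoms, none of which holds at a new world. Observe that $\neg Z_i$ contains all worlds except those of $Z_i$, those of level at least $i$, and $b$.

Interpret the letters of the $i$th rung so that $\alpha$ holds exactly on $\neg Z_{i+1}$ and $\beta$ exactly on $\neg Z_i$, or so that $\upsilon$ holds exactly on $\neg Z_i\cup\neg Z_i'$. These letters are constant on $M_0\cup M_1$, on each other copy and on each level. They are false at level $n+1$ and at $b$. In part 1, also interpret the letter of $A_1$ so that $A_1$ holds exactly on $\neg M_0$. That letter is false at all new worlds except possibly $w_1^1$.

\emph{Separation.} We claim that $A_i$ holds at exactly one world of level $i$. For $i=1$ this is clear in part 1. In part 2, $A_1$ fails at $w_1^0$, which sees $M_0$. It holds at $w_1^1$, since it is a negation and holds throughout the copies of $M_1$ which make up the rest of what $w_1^1$ sees.

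Suppose $A_i$ holds at $w_i^\epsilon$ and fails at $w_i^{1-\epsilon}$. For a right rung, the worlds forcing $\alpha$ and not $\beta$ are those of $Z_i$ and of level $i$. By persistence $A_i$ holds on $Z_i$. So $A_{i+1}$ fails exactly at the worlds which see $w_i^{1-\epsilon}$, and just one world of level $i+1$ does so. For a left rung, $\upsilon$ fails exactly at $b$ and at the levels from $i$ onwards. Hence $A_{i+1}$ fails at $w_{i+1}^\epsilon$, which sees $w_i^\epsilon$. It holds at $w_{i+1}^{1-\epsilon}$, because the only worlds without $\upsilon$ seen from there are $w_{i+1}^{1-\epsilon}$ and $w_i^{1-\epsilon}$, and $A_i$ fails at both.

Let $g$ be the world of level $n+1$ forcing $A_{n+1}$. The root sees the other one, so $b\not\models A_{n+1}$.

\emph{Bisimilarity.} Suppose $V(u)=V(u')$, and every other world seen by either one is $\sim_k$ to a world seen by the other. Then $u\sim_{k+1}u'$, as follows by induction on $k$, answering $u$ with $u'$ and conversely. We apply this observation three times.

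First, $w_{i+1}^0$ and $w_{i+1}^1$ have the same valuation and, apart from themselves, see the same worlds except for $w_i^0$ and $w_i^1$. So $w_i^0\sim_kw_i^1$ implies $w_{i+1}^0\sim_{k+1}w_{i+1}^1$. In part 1 we start from $w_2^0\sim_0w_2^1$ and obtain $\sim_{n-1}$ at level $n+1$.

Second, in part 2 the roots of $M_0$ and $M_1$ are $d$-bisimilar by Lemma \ref{lma:power}, and the added letters do not affect this. Hence $w_1^0\sim_dw_1^1$, and so $w_2^0\sim_{d+1}w_2^1$.

Third, every world other than $b$ is seen from level $n+1$, where the valuation is empty. So $w_{n+1}^0\sim_kw_{n+1}^1$ implies $b\sim_kg$. This gives the required degree of bisimilarity in both parts.

\emph{Decidedness and uniformity.} Each copy decides $A_{n+1}$ and has a uniform root. For subformulae of $A_1$ this is trivial or follows from Lemma \ref{lma:power}. The remaining subformulae are closed and constant on each copy. At the new worlds we use induction on subformulae. Atoms with arguments are false there, and $\land$ and $\lor$ are immediate. By uniformity a universal formula is settled by its instance at $0$. An implication is settled, independently of its variables and with a counterexample if it fails, by inspecting finitely many new worlds and finitely many roots of copies. All these arguments are available in $\HA$.
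\end{proof}

\subsection{Failure of definability and of induction}

A \emph{closing} of a closed scheme $A$ is a scheme $\psi(y)$ of one of the forms
\[
  \neg^a\forall x\,A^{\langle y,x\rangle},\qquad A^y\to\upsilon,\qquad\beta\lor\beta'\lor A^y,
\]
where $a\geq1$ and the added letters are distinct and fresh.

\begin{Prp}\label{prp:closing}
Let $\psi(y)$ be a closing of a $(d+1)$-hard scheme. Then $\psi^*(0)$ is not $\HA$-equivalent to a sentence of depth at most $d$, and $\HA_d$ does not prove induction for $\psi^*(y)$.
\end{Prp}
\begin{proof}
Let $M$ witness the hardness of the scheme $A$ being closed. We construct a model $K_I$ deciding $\psi$ in which
\begin{quote}
$(\dagger)$\quad the root forces $\psi(y)$ iff $I(y)$, and every other world either does the same or forces $\psi(y)$ for all $y$.
\end{quote}
For the first form of closing take $K_I=M^J$, where $J(\langle y,x\rangle)$ is $I(y)$ if $a$ is even and $\neg I(y)$ if $a$ is odd. Lemma \ref{lma:power}(2) applies.

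For the other forms, let $J$ be $\neg I$ in the case of the implication and $I$ in the case of the disjunction. Put a new root below two copies $Z,Z'$ of $M^J$. Identifying the copies and sending the new root to the old one preserves the forcing of all subformulae of $A^y$. So the new root forces $A^y$ iff $J(y)$. Since $\neg Z=Z'$ and $\neg Z'=Z$, we can make $\upsilon$, or $\beta\lor\beta'$, hold exactly on $Z\cup Z'$. The resulting model decides $\psi$ and satisfies $(\dagger)$.

Let $K$ be the arithmetical model obtained by the same construction with $J=\top$. By Lemma \ref{lma:power}(4), matching corresponding copies where there are two, the roots of $K_I$ and $K$ are $(d+1)$-bisimilar. By Theorem \ref{thm:transfer}(2), the same formulae of depth at most $d$ are valid in both.

Suppose $\HA\vdash\psi^*(0)\leftrightarrow\theta$ for a sentence $\theta$ of depth at most $d$. Substitute $\top$ and $\bot$ for $I$, and reason in $\HA+\CT$. The biconditional is valid in the arithmetical models $K_\top$ and $K_\bot$. By $(\dagger)$ and Theorem \ref{thm:transfer}(3), $\psi^*(0)$ is valid in $K_\top$. Hence $\theta$ is valid in $K_\top$, in $K$ and in $K_\bot$, so $\psi^*(0)$ is valid in $K_\bot$. The root of $K_\bot$ does not force $\psi(0)$, and $Q(\emptyset)$ follows. This contradicts Lemma \ref{lma:e}.

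Suppose next that $\HA_d$ proves induction for $\psi^*$. Reason in
\[
  T=\HA[I]+\CT+I(0)+\forall y\,(I(y)\to I(y+1)).
\]
Every axiom of $\HA_d$ is valid in $K$, hence in $K_I$. So induction for $\psi^*$ is valid in $K_I$. By $(\dagger)$, $|\psi(0)|$ contains every live world and $|\psi(y)|\subseteq|\psi(y+1)|$. By Theorem \ref{thm:transfer}(3) the premises of the induction are valid, and therefore so is its conclusion. We have shown
\begin{align}\label{eq:cut}
  T\vdash\forall y\,(I(y)\lor Q(\emptyset)).
\end{align}

Add to $\HA+\CT$ a constant $c$ and the axioms $c\neq\bar n$ for all $n$. This theory does not prove $Q(\emptyset)$, since in any proof $c$ could be replaced by a large numeral. By Kripke completeness it has a first-order Kripke model, in the usual external sense, whose root does not force $Q(\emptyset)$. At each node interpret $I$ by the elements forced equal to numerals. Equality is decidable, so an element outside $I$ remains outside it at all later nodes. The expanded model thus satisfies $T$ and $\neg I(c)$, contrary to \eqref{eq:cut}.
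\end{proof}

\section{Classes of unbounded rank}\label{sec:lower}

Let $[s]$ be the class of formulae equivalent to one of shape $s$. The \emph{basic classes} are $\Sigma_1$, $\neg\Sigma_1$ and $\neg\neg\Sigma_1$. A \emph{split class} is $\Sigma_1$, or the class of disjunctions of members of two given basic classes.

\begin{Lma}\label{lma:shape}
Let $s$ be a shape.
\begin{enumerate}
\item $[s]$ contains all quantifier-free formulae and is closed under substitution of terms. If $\chi,\chi'\in[s]$, then $(\delta\to\chi)\land(\neg\delta\to\chi')\in[s]$.
\item If $s\neq\bullet$, then $[s]$ includes a basic class.
\item If $s$ is not Harrop, then $[s]$ includes a split class.
\end{enumerate}
\end{Lma}
\begin{proof}
The quantifier-free formulae are obtained by induction on $s$, using vacuous quantifiers, $\delta\land\delta$, $\delta\lor\delta$ and $\top\to\delta$. Substitution preserves shape. For the definition by cases, give two formulae of shape $s$ the same fresh bound variables and distinguish the cases at each leaf.

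It follows that $[s]$ includes $[s']$ whenever $s'$ is a conjunct, disjunct, consequent or quantified body of $s$: make the other component $\top$ or $\bot$, or the quantifier vacuous. If $s'$ is the antecedent of $s$, then $[s]$ contains the negations of the members of $[s']$.

Claim 2 follows by induction. A shape beginning with $\exists$ gives $\Sigma_1$, one beginning with $\forall$ gives $\neg\Sigma_1$, and the negation of a basic class is basic up to equivalence. For 3, a shape which is not Harrop is existential, is a proper disjunction, or has a conjunct, disjunct, consequent or body which is not Harrop. The first case gives $\Sigma_1$, the second is covered by 2, and the third by induction.
\end{proof}

\begin{Lma}\label{lma:prune}
Consider a step from a shape $s$ to an immediate subshape $s'$. For every $\chi\in[s']$, the class $[s]$ contains
\begin{center}
\begin{tabular}{ll}
$\chi$ & unless the step has letter $\lft$ or $\neg$;\\
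$\neg\chi$ & if it has letter $\lft$ or $\neg$;\\
$\chi\to\upsilon$ & if it has letter $\lft$;\\
$\alpha\to\chi$ & if it has letter $\rgt$ or $\forall$;\\
$\beta\lor\chi$ & if it has letter $\lor$, or letter $\exists$ and $s'\neq\bullet$;\\
$\forall x\,\chi$ and $\forall x(\sigma\to\chi)$ & if it has letter $\forall$.
\end{tabular}
\end{center}
Here $\sigma$ ranges over $\Sigma_1$, while $\alpha$, $\beta$ and $\upsilon$ range over basic and split classes depending only on the step.
\end{Lma}
\begin{proof}
For connectives this follows from Lemma \ref{lma:shape} and its proof. For $\exists$, take a basic class included in $[s']$ and write $\beta\lor\chi$ as $\exists z((z=0\to\beta)\land(z\neq0\to\chi))$. For $\forall$, the formula $\forall x(\exists t\,\delta\to\chi)$ is equivalent to $\forall x\,t\,(\delta\to\chi)$, and pairing contracts the quantifiers. Taking $x$ vacuous gives $\sigma\to\chi$.
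\end{proof}

By \emph{pruning} a step we mean applying whichever of the first two lines of this table is available.

\begin{Prp}\label{prp:extract}
If the cost is unbounded on a structural class $\Gamma$, then for every $d$ some member of $\Gamma$ is equivalent to $\psi^*(y)$, where $\psi$ is a closing of a $d$-hard scheme.
\end{Prp}
\begin{proof}
Take a branch of large cost in the shape of a member of $\Gamma$. Cut its word at the letters $\neg$ into segments $v_0,\dots,v_k$. All of $v_0$ is exposed. For $i>0$, the exposed part of $v_i$ is what follows its first $\forall$, if there is one. The cost is the sum of the contributions of the segments. So if it is large enough, one of the following cases occurs. In each we compose operations from Lemma \ref{lma:prune} along an initial part of the branch. The basic and split formulae are chosen to be the translations of the schemes required; this is possible because $\Sigma_1$-formulae may have arbitrary parameters.

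\emph{Case 1: at least $d+2$ segments $v_i$ with $i>0$ contribute.} Select $d+2$ of them. In each of the first $d+1$, take its first $\forall$ and the first letter from $\{\lft,\lor,\exists\}$ after it. Only the letters $\forall$ and $\rgt$ occur between these two, and we prune the intermediate steps. The two chosen steps supply an operation
\[
  \chi\mapsto\forall x(\chi\to\upsilon)\qquad\text{or}\qquad\chi\mapsto\forall x(\sigma\to\beta\lor\chi),
\]
that is, a rung under a universal quantifier. A chosen $\exists$ does not lead to a leaf, since more letters follow. Stop just before the first $\forall$ of the last selected segment, insert a basic formula there, and prune all remaining steps up to that point.

Each selected segment is preceded by a letter $\neg$. So there is at least one negation between successive operations and in front of the first. The innermost rung is applied to a basic formula under some negations, which is again basic up to equivalence. By Lemma \ref{lma:ladder}(1) it gives a $0$-hard scheme. By Lemma \ref{lma:ladder}(2), each of the other $d$ rungs raises the hardness by one. The outermost negations and quantifier form a closing.

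\emph{Case 2: one segment $v_i$ contributes at least $2d+9$.} In its exposed part, each $\lft$ supplies a left rung. Each block immediately preceded by an exposed $\forall$ or $\rgt$ supplies a right rung, using that letter and the first letter of the block. Every exposed block, except possibly the first, is immediately preceded by an exposed $\forall$, $\rgt$ or $\lft$. So the number of rungs listed is at least the number of exposed letters $\lft$, and at least the number of exposed blocks minus one. It is therefore at least $d+4$.

The rungs use disjoint steps. Stop just before the last rung, insert a basic formula there, and prune the unused steps of the exposed part up to that point. None of the pruned steps introduces a negation, and no $\exists$ that we use leads to a leaf. We obtain at least $d+3$ consecutive rungs applied to a basic formula.

If $i>0$, keep the first $\forall$ of $v_i$ and prune everything before it. This gives a closing $\neg^a\forall x$ with $a\geq1$. If $i=0$, consider the two outermost rungs. If the first is a left rung, it is a closing. If the first is a right rung and the second a left rung, prune the first and use the second. If both are right rungs, prune their antecedent steps to obtain $\beta\lor\beta'\lor\chi$. In every case at least $d+1$ rungs remain inside the closing, and Lemma \ref{lma:ladder}(1) applies.
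\end{proof}

\section{Conclusion}\label{sec:conc}

We now have both directions of the characterisation.

\begin{Thm}\label{thm:main}
For every structural class $\Gamma$ the following are equivalent.
\begin{enumerate}
\item The rank is bounded on $\Gamma$.
\item For some $n$, every member of $\Gamma$ is equivalent to a member of $\cA_n$.
\item $\Gamma$ has a satisfaction predicate in $\HA$.
\item $\Gamma$ has a truth predicate in $\HA$.
\item For some $d$, $\HA_d$ proves induction for all members of $\Gamma$.
\end{enumerate}
\end{Thm}
\begin{proof}
Proposition \ref{prp:upper} shows that 1 implies 2. By Proposition \ref{prp:hier} and Lemma \ref{lma:depth}, 2 implies both 3 and 5. Clearly 3 implies 4. It remains to refute 4 and 5 when the rank is unbounded. Note that a truth predicate of depth $d$ makes every sentence of $\Gamma$ $\HA$-equivalent to a sentence of depth $d$, and that $\Gamma$ is closed under substituting numerals for free variables.

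Suppose the alternation is unbounded. Keep the quantifiers along a branch and prune its other steps. This shows that, over $\HA_0$ with classical logic, every prenex formula is equivalent to a member of $\Gamma$. Then 4 would bound the complexity of all sentences up to $\PA$-equivalence. By the construction in Lemma \ref{lma:depth}, with proofs in $\PA$, this contradicts Tarski's theorem. Likewise 5 would make $\HA_d$ a classical axiomatisation of $\PA$. But $\PA$ has no axiomatisation of bounded quantifier complexity \cite{KL}.

Suppose the cost is unbounded. For any $d$, Proposition \ref{prp:extract} gives a closing $\psi$ of a $(d+1)$-hard scheme with $\psi^*$ equivalent to a member of $\Gamma$. By Proposition \ref{prp:closing}, $\Gamma$ has no truth predicate of depth at most $d$, and $\HA_d$ does not prove induction for $\Gamma$.
\end{proof}

\begin{Cor}
Given a regular tree grammar of shapes, it is decidable whether the corresponding structural class has a satisfaction predicate in $\HA$.
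\end{Cor}
\begin{proof}
A finite tree automaton recognises leaves and Harrop shapes, so the words of the branches form an effectively given regular language. A deterministic finite automaton can mark the letters at which alternation or cost increases. The rank is unbounded iff the product of the two word automata has an accepting path passing through a cycle with a marked transition.
\end{proof}

\begin{Cor}\label{cor:or}
No class containing the quantifier-free formulae and closed under $\lor$ and $\forall$ has a truth predicate in $\HA$. No finite subtheory of $\HA$ proves induction for such a class.
\end{Cor}
\begin{proof}
The least such class is structural. It has branches with words $(\forall\,\lor)^n\forall$, of cost $n$.
\end{proof}

The question of \cite{GL} thus has an answer in two parts. By Proposition \ref{prp:hier}, the whole language is exhausted by classes which are closed under $\land$, $\lor$ and $\exists$ and contain their own satisfaction predicates. On the other hand, a level of the almost negative hierarchy which is closed under $\forall$ loses its satisfaction predicate when closure under $\lor$ is added. The negative statement covers compositional satisfaction predicates, since these satisfy \eqref{eq:sat}. It also covers predicates definable with partial terms, because the interpretation of that theory in $\HA$ preserves arithmetical formulae \cite[\S3]{GL}.

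There is a consequence for fixpoints as well. Every strictly positive $\Pi_1$ operator form has a fixpoint definable in $\PA$ \cite[\S6]{GL}.

\begin{Cor}
There is a strictly positive operator form, built by $\land$, $\lor$ and $\forall$ from its parameter predicate and quantifier-free arithmetical formulae, which has no fixpoint definable in $\HA$.
\end{Cor}
\begin{proof}
Let $\Phi(P;z,x)$ be the conjunction of Tarski's clauses for a code $z$ and an assignment $x$, in the cases where $z$ is quantifier-free, a conjunction, a disjunction or a universal formula. Write the case distinctions as disjunctions with quantifier-free guards, and use a $\Pi_1$ definition of satisfaction in the first clause. If $\HA\vdash F(z,x)\leftrightarrow\Phi(F;z,x)$, then external induction shows that $F$ defines satisfaction for the formulae generated from quantifier-free ones by $\land$, $\lor$ and $\forall$. This contradicts Corollary \ref{cor:or}.
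\end{proof}

Finally, the classification is the same in intuitionistic set theory.

\begin{Cor}
Assume $\mathrm{ZF}$ is consistent. A structural class has an arithmetical satisfaction predicate in $\IZF$ iff its rank is bounded.
\end{Cor}
\begin{proof}
Only necessity needs proof. Unbounded alternation is excluded by Tarski's theorem as before. Suppose the cost is unbounded. Reason in $\IZF+\CT$, now treating the index $e$ of $X$ as a free variable. The sets fixed by $j$ form a complete Heyting algebra. The Heyting-valued universe over it validates $\IZF$ and gives arithmetical formulae the values of section \ref{sec:transfer} \cite{Grayson}. A satisfaction predicate of depth $d$ makes $\psi^*(0)$ equivalent, uniformly in $e$, to a formula of depth $d$. The first argument in Proposition \ref{prp:closing} therefore proves $\forall e\exists c\,(W_c\neq W_e)$. Church's thesis and the recursion theorem refute this. But $\IZF+\CT$ is consistent, by realizability \cite[Chapter VIII]{Beeson}.
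\end{proof}

Two questions remain open. The first is the corresponding classification over $\HA$ with Markov's principle. The rank must change there, since the principle makes the purely implicational combinations of $\Sigma_1$-formulae behave classically. The second is whether the inclusion $[s]\subseteq[t]$ between two individual shapes, taken up to $\HA$-equivalence, is decidable.

\end{document}
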